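\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\oQ{\overline{\Q}}
\newcommand\oX{\overline{X}}
\newcommand\oS{\overline{S}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title[Picard number one and dense rational points]
{K3 surfaces over $\Q$ with Picard number one\\ and a dense set of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density of rational points on a K3 surface is usually proved with a genus one
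fibration or an automorphism of infinite order. If the Picard group over the
ground field has rank one, neither is available. We write down infinitely many
K3 surfaces $X$ over $\Q$ with $\Pic X\cong\Z$ whose rational points are dense
in both the Zariski and the real topology. This answers a question of
Swinnerton-Dyer and Poonen with ``dense'' in place of ``infinitely many''. On
one of these surfaces every nonempty open subset has $\gg(\log B)^{3/2}$
rational points of height at most $B$, more than the expected order $\log B$.
The Picard number meant here is the one over $\Q$; the geometric Picard number
of the examples is $20$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Picard number} of a K3 surface $X$ over a field $k$ is the rank of
$\Pic X$. The \emph{geometric Picard number} is the rank of $\Pic\oX$, where
$\oX$ is the base change to an algebraic closure. The smaller the Picard number,
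the fewer tools there are for constructing $k$-rational points. When it equals
$1$, every nonzero divisor class has positive square, so $X$ has no genus one
fibration over $k$. Moreover every automorphism over $k$ fixes an ample class,
so there are only finitely many of them.

Fibrations and automorphisms are what the standard density theorems use. Elkies
\cite{El88} proved with genus one fibrations that the rational points on
$x^4+y^4+z^4=w^4$ are dense in the real locus. Logan, McKinnon and van Luijk
\cite{LMvL10} did the same for diagonal quartics whose coefficients have square
product and that have a sufficiently general rational point. Bogomolov and
Tschinkel \cite{BT00} showed that either structure gives Zariski density over a
finite extension. In all published examples of density on a K3 surface over a
number field that we know of, the Picard number over that field is at least $2$.

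In 2002 Swinnerton-Dyer and Poonen asked whether a K3 surface with Picard number
$1$ over a number field can have infinitely many rational points. Van Luijk
\cite{VL07} showed that it can, with quartic surfaces over $\Q$ that even have
geometric Picard number $1$. His points lie on one or two curves of genus at
most $1$. Hassett and Tschinkel \cite{HT08} obtained Zariski density with Picard
number $1$, but over function fields of complex curves. We obtain it over $\Q$.

Let $\omega$ be a primitive cube root of unity and let $\Tr$ be the trace from
$\Q(\omega)$ to $\Q$, applied to the coefficients of a polynomial. For a
subvariety $U$ of the weighted projective space $\P(1,1,1,3)$ with coordinates
$x,y,z,w$, let $N_U(B)$ be the number of points of $U(\Q)$ for which $[x:y:z]$
is a point of $\P^2(\Q)$ of height at most $B$.

\begin{theorem}\label{main}
Let $m,n$ be coprime integers such that $m^2-mn+n^2$ is neither a cube nor three
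times a cube. Let $X\subset\P(1,1,1,3)$ be the K3 surface over $\Q$ given by
\begin{equation}\label{theeq}
w^2=(m+n)^4x^6+\Tr\bigl((m\omega+n\omega^2)^4(y+\omega z)^6\bigr).
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item The group $\Pic X$ is generated by the pull back of a line in $\P^2$.
\item The set $X(\Q)$ is Zariski dense in $X$, and dense in $X(\R)$ for the real
topology.
\item The elliptic curve $\xi^3+\eta^3=m^3+n^3$ has rank $r\geq1$ over $\Q$, and
for every nonempty Zariski open subset $U\subset X$ there is a $c>0$ with
$N_U(B)\geq c(\log B)^{r/2}$ for all large $B$.
\end{enumerate}
\end{theorem}

For example, $(m,n)=(2,-1)$ gives the surface
\begin{equation}\label{example}
\begin{split}
w^2=x^6&+71y^6-564y^5z+345y^4z^2+1420y^3z^3\\
&-1410y^2z^4+138yz^5+71z^6,
\end{split}
\end{equation}
on which the construction starts from the points $[7:3:1:\pm294]$.

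Part (3) bears on the analogue of Manin's conjecture for K3 surfaces. Van Luijk
has suggested that on a suitable open subset $U$ the number $N_U(B)$ should grow
like $(\log B)^\rho$, with $\rho$ the Picard number; see the accounts in
\cite{Ha17} and \cite{Za26}. Individual curves of genus $0$ or $1$ can carry
more points than that, and the role of $U$ is to remove them. If $\rho$ is taken
over the ground field, as in Manin's conjecture, then already for $\rho=1$ there
may be no such $U$.

\begin{corollary}\label{count}
For $(m,n)=(10,-7)$ the surface $X$ has Picard number $1$, and
$N_U(B)/\log B$ tends to infinity for every nonempty open subset $U\subset X$.
\end{corollary}

We should be clear about what is not proved. The surfaces (\ref{theeq}) are
twists of the double plane branched along the Fermat sextic, so their geometric
Picard number is $20$, see \cite{CN18}. They do not answer the three questions
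at the end of \cite{VL07}. In particular they say nothing about potential
density in geometric Picard number $1$ (see \cite{Go26} for a recent
discussion), or about the growth of $N_U(B)$ in that case.

The proof replaces a fibration by a family of singular curves of genus $1$, six
of which pass through a general point. The right-hand side of (\ref{theeq}) is a
cubic form in three quadratic forms, so $X$ maps to a plane containing a
distinguished cubic curve $C$. The tangent lines of $C$ pull back to curves of
geometric genus $1$. They are ample, so they put no constraint on the Picard
number, and they are parametrized by $C$, which has infinitely many rational
points. The family turns out to have two explicit sections, whose difference has
infinite order. Section \ref{sec:pre} collects the standard facts we need and
Section \ref{sec:proof} contains the proof.

\section{Prerequisites}\label{sec:pre}

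A double cover $X$ of $\P^2$ branched along a smooth sextic is a K3 surface. The
pull back $H$ of a line satisfies $H^2=2$. If $X$ is defined over a number field
$k$, then $\Pic\oX$ is torsion free and $\Pic X$ injects into its
$\Gal(\oQ/k)$-invariant part.

\begin{lemma}\label{unram}
Let $S$ be a K3 surface over a number field with good reduction at a prime
$\mathfrak p$. Then the inertia groups at $\mathfrak p$ act trivially on
$\Pic\oS$.
\end{lemma}
\begin{proof}
Let $l$ be a prime not divisible by $\mathfrak p$. The cycle class map embeds
$\Pic\oS$ equivariantly in $H^2_{\text{\'et}}(\oS,\Z_l(1))$. This module is
unramified by smooth and proper base change, see \cite{Mi80}, Cor.~VI.4.2.
\end{proof}

The next lemma is the principle behind the saliently ramified multisections of
Bogomolov and Tschinkel \cite{BT00}.

\begin{lemma}\label{torsion}
Let $V$ be a smooth connected curve over $\C$ and let $Y\to V$ be a smooth
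proper family of elliptic curves with zero section $\sigma_0$. If a section
$\sigma_1\neq\sigma_0$ meets $\sigma_0$, then it has infinite order.
\end{lemma}
\begin{proof}
For $N\geq1$ the $N$-torsion subscheme is finite and \'etale over $V$. Two
sections of it that agree at one point agree everywhere.
\end{proof}

\begin{lemma}\label{neron}
Let $C$ be an elliptic curve of rank $r$ over $\Q$ and let $g\colon C\to\P^2$ be
a morphism over $\Q$. There is a $c>0$ such that, for all large $B$, at least
$c(\log B)^{r/2}$ points of $C(\Q)$ have an image of height at most $B$.
\end{lemma}
\begin{proof}
The logarithmic height of $g(P)$ is $O(\hat h(P)+1)$, where $\hat h$ is the
canonical height. The latter is a positive definite quadratic form on
$C(\Q)\otimes\R$, see \cite{Si86}, \S VIII.9. Now count lattice points in a ball.
\end{proof}

\begin{lemma}\label{cubes}
For a nonzero integer $D$, let $E_D$ be the elliptic curve
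$\xi^3+\eta^3=D\zeta^3$ with origin $[1:-1:0]$. If $D$ is neither a cube nor
twice a cube, then $E_D(\Q)$ is torsion free. The group $E_{657}(\Q)$ has rank
$3$.
\end{lemma}
\begin{proof}
A Weierstrass equation for $E_D$ is $y^2=x^3-432D^2$. For its torsion see
\cite{Si86}, exc.~10.19. For the rank see the tables in \cite{ER04}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Set $K=\Q(\omega)$ and $\theta=\omega-\omega^2$, so that $\theta^2=-3$. On
$\P^2_\Q$ we use the $K$-linear coordinates
$$
x_0=x,\qquad x_1=y+\omega z,\qquad x_2=y+\omega^2z.
$$
Conjugation of $K$ fixes $x_0$ and exchanges $x_1$ and $x_2$. We will use two
more copies of $\P^2_\Q$, with coordinates $t_i$ and $u_i$ of the same kind. An
expression in these coordinates is defined over $\Q$ if it is unchanged when we
conjugate its coefficients and exchange the indices $1$ and $2$ of the
coordinates. The real points of the plane are those of the form
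$[x_0:x_1:\overline{x_1}]$ with $x_0\in\R$.

Fix $m$ and $n$ as in Theorem \ref{main} and set
$$
a_0=m+n,\qquad a_1=m\omega+n\omega^2,\qquad a_2=m\omega^2+n\omega.
$$
Then $a_0+a_1+a_2=0$ and $a_1a_2=m^2-mn+n^2$, and $D=a_0a_1a_2$ equals
$m^3+n^3$. All $a_i$ are nonzero, since $a_0=0$ would give $m^2-mn+n^2=3$.
Equation (\ref{theeq}) becomes
$$
w^2=a_0^4x_0^6+a_1^4x_1^6+a_2^4x_2^6,
$$
so the branch curve is smooth and $X$ is a K3 surface. The hypothesis on $m$ and
$n$ will be used in the following form.

\begin{lemma}\label{prime}
There are a prime $p>3$ and a prime $\mathfrak p$ of $K$ above it, such that
$v_{\mathfrak p}(a_0)=v_{\mathfrak p}(a_2)=0$ and $3\nmid v_{\mathfrak p}(a_1)$.
\end{lemma}
\begin{proof}
As $m$ and $n$ are coprime, the positive integer $a_1a_2=(m+n)^2-3mn$ is odd and
not divisible by $9$. By hypothesis some prime $p>3$ therefore occurs in it with
an exponent not divisible by $3$. Choose $\mathfrak p$ above $p$ dividing $a_1$.
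If $\mathfrak p$ divided a second $a_i$, it would divide all three, and hence
both $3m=a_0+\omega^2a_1+\omega a_2$ and $3n=a_0+\omega a_1+\omega^2a_2$. This
is impossible. Since $p$ is unramified in $K$, we get
$v_{\mathfrak p}(a_1)=v_p(a_1a_2)$.
\end{proof}

We begin with the Picard group. The idea is to let inertia act through
automorphisms by means of a ramified twist. A similar device appears in
Ellenberg's work \cite{El04}.

\begin{proposition}\label{picard}
The group $\Pic X$ is generated by $H$.
\end{proposition}
\begin{proof}
Let $S$ be the surface $w^2=z_0^6+z_1^6+z_2^6$ over $K$. Choose $\beta_i\in\oQ$
with $\beta_i^3=a_i^2$. Setting $z_i=\beta_ix_i$ gives an isomorphism
$\varphi\colon\oX\to\oS$. The conjugate of $\varphi$ by $\gamma\in\Gal(\oQ/K)$
is $g_\gamma\circ\varphi$, where $g_\gamma$ multiplies $z_i$ by
$\gamma(\beta_i)/\beta_i$. Hence for $e\in\Pic\oS$ we have
$$
\gamma(\varphi^*e)=\varphi^*g_\gamma^*(\gamma e).
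$$
Let $\mathfrak p$ be as in Lemma \ref{prime}. An inertia group at $\mathfrak p$
fixes $\beta_0$ and $\beta_2$, and contains an element $\gamma$ with
$\gamma(\beta_1)=\omega\beta_1$. The surface $S$ has good reduction at
$\mathfrak p$, so $\gamma$ acts trivially on $\Pic\oS$ by Lemma \ref{unram}.
Thus $\gamma$ acts on $\Pic\oX$ in the same way as the automorphism that
multiplies $x_1$ by $\omega$. The conjugate prime gives the same statement for
$x_2$. These two automorphisms generate a group $\Gamma$ of order $9$, and every
class in $\Pic X$ is $\Gamma$-invariant.

Setting $A_i=a_i^2x_i^3$ defines a finite morphism $\psi$ over $\Q$ from $X$ to
the smooth quadric
$$
Q\colon\ w^2=A_0^2+A_1^2+A_2^2
$$
in $\P^3_\Q$, where again $A_1$ and $A_2$ are conjugate coordinates. A plane
section pulls back to $3H$, so $\psi$ has degree $(3H)^2/2=9$. As $\psi$ is
$\Gamma$-invariant, it is geometrically the quotient by $\Gamma$. For
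$d\in\Pic X$ we conclude
$$
9d=\sum_{g\in\Gamma}g^*d=\psi^*\psi_*d.
$$
Write $A_1=A+\theta A'$ and $A_2=A-\theta A'$, with $A$ and $A'$ defined over
$\Q$. Then $Q$ is given by $A_0^2+2A^2-6A'^2-w^2=0$. The discriminant $12$ of
this form is not a square, so the Galois group exchanges the two rulings of $Q$.
Hence $\psi_*d$ is a multiple of the plane section and $9d$ is a multiple of
$H$. This shows that $\Pic X$ has rank $1$. Since $H^2=2$ is squarefree, $H$ is
a generator.
\end{proof}

The curves of genus $1$ come from the following identity.

\begin{lemma}\label{identity}
Suppose $\tau_0+\tau_1+\tau_2=0$ and $v_0+v_1+v_2=0$, with all $\tau_i$ nonzero.
Then
$$
(\tau_0\tau_1\tau_2)^2\sum_{i=0}^2\frac{v_i^3}{\tau_i^2}
=-(v_1\tau_2-v_2\tau_1)^2\,(v_0\tau_1\tau_2+v_1\tau_2\tau_0+v_2\tau_0\tau_1).
$$
\end{lemma}
\begin{proof}
Regard both sides as cubic forms on the plane $\sum v_i=0$. On this plane the
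linear form $v_1\tau_2-v_2\tau_1$ is unchanged by cyclic permutation of the
indices, and it vanishes at $v=\tau$. The form $\sum v_i^3/\tau_i^2$ has a
double zero at $v=\tau$, because its value there is $\sum\tau_i=0$ and its three
partial derivatives are equal. So the left-hand side is
$(v_1\tau_2-v_2\tau_1)^2$ times a linear form. To identify this form it suffices
to compare both sides at $v=(0,1,-1)$ and its cyclic permutations. At $(0,1,-1)$
the square equals $\tau_0^2\neq0$, and both sides equal
$\tau_0^2(\tau_2^2-\tau_1^2)$. The other two cases follow by symmetry.
\end{proof}

Let $C\subset\P^2_\Q$ be the smooth cubic curve
$$
a_0t_0^3+a_1t_1^3+a_2t_2^3=0.
$$
It has the rational point $[1:1:1]$, which we take as origin. From now on we
write $\tau_i=a_it_i^3$.

\begin{lemma}\label{base}
The group $C(\Q)$ has the same rank $r$ as $E_D(\Q)$, and $r\geq1$. The real
locus $C(\R)$ is connected and $C(\Q)$ is dense in it.
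\end{lemma}
\begin{proof}
We use the classical map from a diagonal cubic to $E_D$. As $\sum\tau_i=0$ on
$C$, there are cubic forms $\xi,\eta$ over $\Q$ such that on $C$ we have
$$
\tau_0=\xi+\eta,\qquad\tau_1=\xi\omega+\eta\omega^2,\qquad
\tau_2=\xi\omega^2+\eta\omega.
$$
With $\zeta=t_0t_1t_2$ we find $\xi^3+\eta^3=\tau_0\tau_1\tau_2=D\zeta^3$. This
gives a nonconstant map $C\to E_D$ over $\Q$, so the two curves are isogenous.
By Lemma \ref{prime} the exponent of some prime $p>3$ in $D$ is not divisible by
$3$. By Lemma \ref{cubes} the point $[m:n:1]$ of $E_D$ then has infinite order.
Finally, $C$ has $j$-invariant $0$, so it has a Weierstrass equation $y^2=x^3+b$
and $C(\R)$ is a circle. Every infinite subgroup of a circle is dense.
\end{proof}

Let $V\subset C$ be the open subset where $\tau_0,\tau_1,\tau_2$ are nonzero and
pairwise distinct. On $V$ we normalize $t_0=1$. Let $Y\subset V\times\P^3$ be
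given, in coordinates $u_0,u_1,u_2,s$ on $\P^3$, by
\begin{equation}\label{family}
u_0^2+u_1^2+u_2^2=0,\qquad
s^2=3\,(u_0^2\tau_1\tau_2+u_1^2\tau_2\tau_0+u_2^2\tau_0\tau_1).
\end{equation}
Both $V$ and $Y$ are defined over $\Q$. For $t\in V$ the three products
$\tau_i\tau_j$ are distinct. Therefore the right-hand side of the second
equation cuts out four distinct points on the conic $\sum u_i^2=0$, and they
have the form $[1:\pm b_1:\pm b_2]$ with $b_1b_2\neq0$. The fiber $Y_t$ is a
double cover of the conic branched at these points. Thus $Y\to V$ is a smooth
proper family of curves of genus $1$.

\begin{proposition}\label{map}
The formulas
\begin{equation}\label{formulas}
x_i=\frac{u_i}{a_it_i},\qquad
w=\frac{s\,(u_1^2\tau_2-u_2^2\tau_1)}{\theta\,\tau_0\tau_1\tau_2}
\end{equation}
define a dominant morphism $f\colon Y\to X$ over $\Q$. A point of $X$ lies on
$f(Y_t)$ for at most six values of $t$.
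\end{proposition}
\begin{proof}
Conjugation changes the sign of both $\theta$ and $u_1^2\tau_2-u_2^2\tau_1$, so
the map is defined over $\Q$. The $u_i$ have no common zero on $Y$, so it is a
morphism. We have $\sum a_i^4x_i^6=\sum u_i^6/\tau_i^2$, and by Lemma
\ref{identity} with $v_i=u_i^2$ this equals $w^2$. Every point of $f(Y_t)$
satisfies
\begin{equation}\label{incidence}
a_0^2t_0^2x_0^2+a_1^2t_1^2x_1^2+a_2^2t_2^2x_2^2=0.
\end{equation}
For a fixed point of $X$ this is a conic in $t$, which meets the irreducible
cubic $C$ in at most six points. Once $t$ is chosen, $[u_0:u_1:u_2]$ is
determined. Hence $f$ has finite fibers, so it is dominant.
\end{proof}

\begin{proposition}\label{sections}
The family $Y\to V$ has two sections $\sigma_0,\sigma_1$ over $\Q$, given by
$$
[u_0:u_1:u_2:s]=[1:\omega:\omega^2:\pm\theta(\omega\tau_2-\omega^2\tau_1)].
$$
If $\sigma_0$ is taken as the zero section, then $\sigma_1$ has infinite order.
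\end{proposition}
\begin{proof}
The first equation of (\ref{family}) holds because $1+\omega^2+\omega^4=0$.
Substituting $\tau_0=-\tau_1-\tau_2$ gives
$$
\tau_1\tau_2+\omega^2\tau_2\tau_0+\omega\tau_0\tau_1
=2\tau_1\tau_2-\omega^2\tau_2^2-\omega\tau_1^2
=-(\omega\tau_2-\omega^2\tau_1)^2,
$$
so the second equation holds as well. The values of $u_1$ and $u_2$ are
conjugate. Conjugation changes the sign of both factors of $s$. Hence both
sections are defined over $\Q$. They are distinct, but they agree at the points
$t\in C(\oQ)$ with $[\tau_0:\tau_1:\tau_2]=[1:\omega:\omega^2]$. Such points
exist and lie in $V$, so Lemma \ref{torsion} applies.
\end{proof}

For $k\in\Z$, let $\sigma_k$ denote the $k$-th multiple of $\sigma_1$. These
sections are pairwise distinct and defined over $\Q$. They will give Zariski
density and the lower bound. For the real topology we also need to know that
they reach every component of a real fiber, and that the real fibers sweep out
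$X(\R)$.

\begin{proposition}\label{real}
The set $Y(\Q)$ is dense in $Y(\R)$, and $f(Y(\R))$ is dense in $X(\R)$.
\end{proposition}
\begin{proof}
Let $t\in V(\R)$. We claim that every component of $Y_t(\R)$ contains
$\sigma_0(t)$ or $\sigma_1(t)$. These are the two points above the real point
$[1:\omega:\omega^2]$ of the conic $\sum u_i^2=0$, whose real locus is a circle.
A point $[1:u_1:u_2]$ is real exactly when $u_2=\overline{u_1}$. So of the four
branch points $[1:\pm b_1:\pm b_2]$, either two or none are real. If two are
real, then $Y_t(\R)$ consists of two copies of an arc joined at their ends, and
it is connected. If none is real, then $Y_t(\R)$ is an unbranched double cover
of the circle, and each component has a point above $[1:\omega:\omega^2]$. This
proves the claim.

Let $Z$ be the closure of $Y(\Q)$ in $Y(\R)$. By Lemma \ref{base} it contains
$\sigma_k(V(\R))$ for all $k$. Each $\sigma_k$ with $k\neq0$ meets $\sigma_0$ in
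finitely many points, so $\sigma_1(t)$ has infinite order for all but countably
many $t\in V(\R)$. For such $t$ the multiples of $\sigma_1(t)$ are dense in the
components containing $\sigma_0(t)$ and $\sigma_1(t)$, so $Y_t(\R)\subset Z$ by
the claim. The map $Y(\R)\to V(\R)$ is a submersion and hence open, so these
fibers are dense in $Y(\R)$. We conclude $Z=Y(\R)$.

Now take a point $P=[x_0:x_1:x_2:w]$ of $X(\R)$. The left-hand side of
(\ref{incidence}) is a real quadratic form $q(t)$, whose sign is well defined on
$C(\R)$. Choose $\lambda\in\C^*$ such that $a_1\lambda^3$ is purely imaginary.
The three vectors
$$
(t_0,t_1,t_2)=(0,\lambda\omega^j,\overline{\lambda}\omega^{-j}),\qquad j=0,1,2,
$$
represent points of $C(\R)$, and the values of $q$ on them add up to zero. Since
$C(\R)$ is connected, $q$ vanishes at some $t\in C(\R)$.

Suppose that $w\neq0$, and that $P$ lies on none of the finitely many curves on
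$X$ defined by (\ref{incidence}) for the points of $C$ outside $V$. This
excludes only a nowhere dense subset of $X(\R)$. Then $t\in V(\R)$, and
$u_i=a_it_ix_i$ defines a real point of the conic $\sum u_i^2=0$. As $w\neq0$,
Lemma \ref{identity} shows that $u_1^2\tau_2-u_2^2\tau_1\neq0$. We can therefore
solve the last formula of (\ref{formulas}) for a real number $s$, and by the
same lemma it satisfies (\ref{family}). Hence $P\in f(Y(\R))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{picard}, and $r\geq1$ by Lemma \ref{base}. Let
$U\subset X$ be open and nonempty. Since $f$ is dominant, the complement of
$f^{-1}(U)$ is a proper closed subset of the irreducible surface $Y$, so it
contains only finitely many of the sections $\sigma_k$. Fix a $k$ for which
$\sigma_k$ is not among them. Then $f\circ\sigma_k$ extends to a morphism
$C\to X$ over $\Q$ that sends all but finitely many points into $U$. By
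Proposition \ref{map} it is at most six-to-one on $V$. Lemma \ref{neron},
applied to its composition with $X\to\P^2$, gives the bound in part (3). In
particular $U(\Q)$ is nonempty for every such $U$, so $X(\Q)$ is Zariski dense.
Density in $X(\R)$ follows from Proposition \ref{real} and the continuity of
$f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For $(m,n)=(10,-7)$ we have $m^2-mn+n^2=3\cdot73$ and $m^3+n^3=657$. So Theorem
\ref{main} applies, with $r=3$ by Lemma \ref{cubes}.
\end{proof}

\begin{remark}
Here is the geometry behind Lemma \ref{identity}. If $G=\sum a_it_i^3$ is the
equation of $C$, then $X$ is given by $w^2=G(a_0x_0^2,a_1x_1^2,a_2x_2^2)$, and
(\ref{incidence}) is the pull back of the tangent line to $C$ at $t$. On that
line $G$ has a double zero and a simple zero. So the conic (\ref{incidence}) is
tangent to the branch sextic at four points and crosses it at four more. Its
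preimage in $X$ is a curve in $|2H|$ of arithmetic genus $5$ with four nodes,
and $Y_t$ is its normalization. For the surface (\ref{example}), the values of
$f\circ\sigma_0$ and $f\circ\sigma_1$ at $t=[1:1:1]$ are the points
$[x:y:z:w]=[7:3:1:\pm294]$.
\end{remark}

\begin{remark}
Theorem \ref{main} yields infinitely many isomorphism classes over $\Q$. Indeed,
every prime $p\equiv1\pmod3$ has the form $m^2-mn+n^2$. The $\Gamma$-invariant
part of $\Pic\oX$ has rank $2$, while $\Pic\oX$ has rank $20$. So the proof of
Proposition \ref{picard} shows that $\Pic\oX$ is ramified at $p$. For a fixed
surface this happens at only finitely many primes.
\end{remark}

\begin{remark}
The same proof shows that the Picard number remains $1$ over every number field
that does not contain $\sqrt3$ and in which the prime $p$ of Lemma \ref{prime}
is unramified. This includes $\Q(\omega)$, over which $X$ is diagonal. Over
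$\Q(\sqrt3)$ the rulings of the quadric $Q$ pull back to two conjugate genus one
fibrations of $X$. They play no part in the construction of the points.
\end{remark}

\section{Open problems}

The sections of Proposition \ref{sections} depend on the symmetry of the Fermat
sextic, which also makes the geometric Picard number large. The main thing left
to do is to remove that symmetry without enlarging the ground field.

\begin{question}
Is there a K3 surface over $\Q$ with geometric Picard number $1$ whose
$\Q$-rational points are Zariski dense?
\end{question}

Our surfaces have degree $2$, and the method uses that a sextic form can be a
cubic form in quadratic forms.

\begin{question}
Is there a smooth quartic surface over $\Q$ with Picard number $1$ and a Zariski
dense set of rational points? Can it be diagonal?
\end{question}

All the points we construct lie in $f(Y(\Q))$. As $f$ has degree $6$, they form
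a thin set in the sense of Serre.

\begin{question}
Is $X(\Q)$ thin for the surfaces (\ref{theeq})? Does the expected order $\log B$
reappear when a thin set is removed instead of a closed one?
\end{question}

\end{document}
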